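\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\vu{\boldsymbol{u}}
\newcommand\trans{{}^t\!}

\title{A Short Proof of the J\'ozefiak--Pragacz--Nimmo Formula\\
for Generalized $P$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Okada attached generalized Schur $P$-functions to a polynomial sequence
and extended to them the J\'ozefiak--Pragacz--Nimmo formula for skew $Q$-functions.
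We give a short proof of this theorem in full generality.
It rests on a single block elimination in the defining Pfaffian,
uses no generating functions, and treats all parities together.
The Schur-type Pfaffian formula is a special case.
We also give short proofs of the Hall--Littlewood-type expression,
the Cauchy-type identity and the Pieri-type rule.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schur's $P$- and $Q$-functions arose from the projective representations of
symmetric groups \cite{Schur}, and Pfaffians are to them what determinants are
to Schur functions.
Nimmo's formula \cite[(A13)]{Nimmo} takes the place of the bialternant formula.
The skew Jacobi--Trudi determinant is replaced by a Pfaffian found by
J\'ozefiak--Pragacz \cite[Theorem~1]{JP} and Nimmo \cite[(2.22)]{Nimmo}.

Okada \cite{Okada20} substituted a general polynomial sequence for the monomials
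in Nimmo's formula.
The resulting family contains the factorial $P$- and $Q$-functions and the
$P$-functions of the classical root systems, and he proved that it still satisfies
a J\'ozefiak--Pragacz--Nimmo-type formula.
The purpose of this note is to give a simpler proof of that theorem.

We first fix the notation.
Let $K$ be a field of characteristic $0$.
Throughout, $\FF = \{ f_d \}_{d \ge 0}$ is an \emph{admissible} sequence in $K[u]$,
which means that $f_0 = 1$ and $\deg f_d = d$.
Nothing is assumed about the constant terms of $f_1, f_2, \dots$.
A \emph{strict partition} of length $l = l(\lambda)$ is an integer sequence
$\lambda = (\lambda_1 > \dots > \lambda_l > 0)$.
We set $\lambda^0 = (\lambda_1, \dots, \lambda_l, 0)$, and write $\lambda\{p\}$ for
whichever of $\lambda$ and $\lambda^0$ has a number of entries congruent to $p$ modulo $2$.
For $\vx = (x_1, \dots, x_n)$ and a sequence $\alpha$ of nonnegative integers, let
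\begin{gather*}
a(u,v) = \frac{v-u}{v+u}, \qquad
A(\vx) = \big( a(x_i,x_j) \big)_{i,j}, \qquad
\Delta(\vx) = \prod_{i<j} a(x_i,x_j), \\
V_\alpha(\vx) = \big( f_{\alpha_j}(x_i) \big)_{i,j}.
\end{gather*}
For a skew-symmetric matrix $Z$ we abbreviate
$$
\Pf(Z \mid W) = \Pf \begin{pmatrix} Z & W \\ -\trans W & O \end{pmatrix}.
$$

\begin{definition}
(\cite[Definition~1.2]{Okada20})
The \emph{generalized $P$-function} of a strict partition $\lambda$ is
\begin{equation}
\label{eq:def}
P_\lambda(\vx) = P^\FF_\lambda(\vx)
= \frac{1}{\Delta(\vx)} \Pf \big( A(\vx) \mid V_{\lambda\{n\}}(\vx) \big).
\end{equation}
\end{definition}

This is a symmetric polynomial, because the Pfaffian multiplied by
$\prod_{i<j} (x_i+x_j)$ is an alternating polynomial.
As in \cite{Okada20}, we agree that
\begin{equation}
\label{eq:conv}
P_{(0)} = 1, \qquad
P_{(r,0)} = P_{(r)} \quad (r>0), \qquad
P_{(s,r)} = -P_{(r,s)} \quad (r,s \ge 0).
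\end{equation}

\begin{definition}
(\cite[Definition~4.1]{Okada20})
The polynomials $R_{r/k}(\vx)$, for $r, k \ge 0$, are the coefficients in the finite expansion
\begin{equation}
\label{eq:R}
P_{(r)}(\vx,y) = \sum_{k \ge 0} R_{r/k}(\vx) f_k(y).
\end{equation}
For $\alpha = (\alpha_1, \dots, \alpha_r)$ and $\beta = (\beta_1, \dots, \beta_s)$, let
$$
S_\alpha(\vx) = \big( P_{(\alpha_i,\alpha_j)}(\vx) \big)_{1 \le i,j \le r}, \qquad
M_{\alpha/\beta}(\vx)
= \big( R_{\alpha_i/\beta_{s+1-j}}(\vx) \big)_{1 \le i \le r,\, 1 \le j \le s}.
$$
The \emph{generalized skew $P$-function} of strict partitions $\lambda$ and $\mu$ is
$$
P_{\lambda/\mu,p}(\vx)
= \Pf \big( S_{\lambda\{p\}}(\vx) \mid M_{\lambda\{p\}/\mu\{p\}}(\vx) \big).
$$
\end{definition}

We can now state the main theorem.

\begin{theorem}
\label{thm:main}
(Okada \cite[Theorem~4.2]{Okada20})
Let $\vx = (x_1, \dots, x_n)$ and $\vy = (y_1, \dots, y_p)$.
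Every strict partition $\lambda$ satisfies
\begin{equation}
\label{eq:main}
P_\lambda(\vx,\vy) = \sum_\mu P_{\lambda/\mu,p}(\vx) P_\mu(\vy),
\end{equation}
the sum being over all strict partitions $\mu$.
\end{theorem}

For Schur's $Q$-functions there are proofs by differential operators \cite{JP, Nimmo},
by lattice paths \cite{Stembridge} and by linear algebra \cite{Okada19}.
Symplectic variants appear in \cite{Okada21, Yanagida}, and Harnad--Orlov \cite{HO}
obtained Nimmo-type and Schur-type formulas for polynomial BKP $\tau$-functions
from Wick's theorem.

For an arbitrary admissible sequence, the only earlier proof that we know is the one
in \cite{Okada20}.
It applies a Pfaffian Cauchy--Binet formula to an intermediate identity
(\cite[Proposition~4.7]{Okada20}, which is (\ref{eq:mixed}) below),
and most of the work goes into that identity.
Each of its sides is first shown to obey a Schur-type Pfaffian formula, in four parity cases.
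The generating functions of the two sides for one and for two rows are then compared,
again in four cases each.
This comparison needs a sequence dual to $\FF$ and three variants of Schur's Pfaffian evaluation.

We keep the intermediate identity and the final summation, both due to Okada,
and dispense with the rest.
Our observation is that the identity is one instance of the Pfaffian Sylvester formula,
in which only $\vx$ is eliminated and the variables $\vy$ are treated like the parts of $\lambda$.
One auxiliary index makes this possible for odd $n$ as well.
The only result quoted without proof, beyond elementary properties of Pfaffians,
is Schur's evaluation (\ref{eq:Schur}).

The note is arranged as follows.
Theorem~\ref{thm:main} is proved in Section~2,
and the Schur-type formula (Corollary~\ref{cor:Schur}) comes with it.
Sections~3, 4 and 5 are not needed for that proof.
They treat the other general identities of \cite{Okada20}:
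the Hall--Littlewood-type expression (Theorem~\ref{thm:HL}),
the Cauchy-type identity (Theorem~\ref{thm:Cauchy})
and the Pieri-type rule (Theorem~\ref{thm:Pieri}).
We do not revisit the applications in \cite[Sections~6 and 7]{Okada20}.
Appendix~A contains proofs of the Sylvester and Cauchy--Binet formulas.

\section{Generalized skew $\boldsymbol{P}$-functions}

In this section we restate the definition (\ref{eq:def}) so that either of $\lambda$
and $\lambda^0$ may be used in it, and then prove Theorem~\ref{thm:main}.

\subsection{A uniform Nimmo-type expression}

Following Knuth \cite{Knuth}, we index Pfaffians by words.
Our letters are the variables, the nonnegative integers, and one more symbol $*$.
For variables $u$, $v$ and integers $d$, $e$, put
$$
[u,v] = a(u,v), \quad [u,d] = f_d(u), \quad [d,e] = 0, \quad
[*,u] = 1, \quad [*,d] = \delta_{d,0},
$$
and extend this by skew-symmetry.
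For a word of even length, let $[b_1, \dots, b_m] = \Pf \big( [b_i,b_j] \big)_{i,j}$.
Thus $*$ acts as a variable equal to $0$ at which $f_1, f_2, \dots$ are declared to vanish,
whatever their constant terms are.

\begin{lemma}
\label{lem:uniform}
Let $\vu$ be a sequence of distinct variables, $\lambda$ a strict partition,
and $\alpha$ either $\lambda$ or $\lambda^0$.
Then $\Delta(\vu) P_\lambda(\vu)$ equals $[\vu,\alpha]$ or $[*,\vu,\alpha]$,
whichever word has even length.
Moreover $P_\emptyset(\vu) = 1$.
\end{lemma}

The row operations below are those used for the stability of Schur's $Q$-functions
in \cite[Lemma~4.2]{Okada19}.

\begin{proof}
For the word without $*$, the claim is the definition (\ref{eq:def}).
Writing $w = (\vu,\lambda)$, it therefore suffices to show that
$$
[*,w] = [w,0] \quad\text{if $w$ has odd length,} \qquad
[*,w,0] = [w] \quad\text{if $w$ has even length.}
$$
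Every letter $b$ of $w$ satisfies $[b,*] = -[b,0]$.
In the first case, moving $*$ to the end changes the sign,
and replacing it by $0$ changes the sign back.
In the second case, add the first row and column to the last ones.
The last column is left with the single nonzero entry $[*,0] = 1$,
and expansion along it gives $[w]$.

Finally, $[\vu]$ or $[*,\vu]$ is Schur's Pfaffian (\ref{eq:Schur}) at $\vu$ or $(0,\vu)$.
Its value is $\Delta(\vu)$, so $P_\emptyset(\vu) = 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\alpha = \lambda\{p\} = (\alpha_1, \dots, \alpha_r)$,
so that the word $(\vy,\alpha)$ has even length.
Let $X$ be whichever of the words $\vx$ and $(*,\vx)$ has even length,
and put $c_j = \prod_{i=1}^n a(x_i,y_j)$.
For every subsequence $\vy_J$ of $\vy$ we have
$\Delta(\vx,\vy_J) = \Delta(\vx) \Delta(\vy_J) \prod_{j \in J} c_j$.
Hence Lemma~\ref{lem:uniform} gives $[X] = \Delta(\vx) \neq 0$ and
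\begin{equation}
\label{eq:whole}
\frac{[X,\vy,\alpha]}{[X]} = c_1 \cdots c_p \, \Delta(\vy) P_\lambda(\vx,\vy).
\end{equation}
For the two-letter subwords of $(\vy,\alpha)$, the same lemma gives
\begin{equation}
\label{eq:pairs}
\begin{gathered}
\frac{[X,y_i,y_j]}{[X]} = c_i c_j \, a(y_i,y_j), \qquad
\frac{[X,y_j,\alpha_i]}{[X]} = c_j P_{(\alpha_i)}(\vx,y_j), \\
\frac{[X,\alpha_i,\alpha_j]}{[X]} = P_{(\alpha_i,\alpha_j)}(\vx).
\end{gathered}
\end{equation}
This includes the case $\alpha_r = 0$, since the conventions (\ref{eq:conv}) say that
$P_{\nu^0} = P_\nu$ for $l(\nu) \le 1$.

By the Sylvester formula (Proposition~\ref{prop:Sylvester}),
the quantity (\ref{eq:whole}) is the Pfaffian of the matrix with entries (\ref{eq:pairs}).
Removing the factor $c_j$ from the row and column of $y_j$, we get
\begin{equation}
\label{eq:mixed}
\Delta(\vy) P_\lambda(\vx,\vy)
= \Pf \begin{pmatrix} A(\vy) & N \\ -\trans N & S_\alpha(\vx) \end{pmatrix},
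\qquad N_{j,i} = P_{(\alpha_i)}(\vx,y_j).
\end{equation}

By (\ref{eq:R}) we have $N = F \, \trans R$,
where $F_{j,k} = f_k(y_j)$ and $R_{i,k} = R_{\alpha_i/k}(\vx)$.
Only finitely many columns of $R$ are nonzero,
so the Cauchy--Binet formula (Proposition~\ref{prop:CB}) turns (\ref{eq:mixed}) into
$$
\Delta(\vy) P_\lambda(\vx,\vy)
= \sum_\beta \Pf \big( A(\vy) \mid V_\beta(\vy) \big)
\Pf \big( S_\alpha(\vx) \mid M_{\alpha/\beta}(\vx) \big).
$$
Here $\beta$ ranges over the sequences $\beta_1 > \dots > \beta_s \ge 0$ with $s \equiv p \bmod 2$.
Each of them is $\mu\{p\}$ for exactly one strict partition $\mu$,
and its term is $\Delta(\vy) P_\mu(\vy) P_{\lambda/\mu,p}(\vx)$ by definition.
\end{proof}

The argument allows $p = 0$, and then (\ref{eq:mixed}) is the Schur-type Pfaffian formula.

\begin{corollary}
\label{cor:Schur}
(\cite[Theorem~2.6]{Okada20})
The polynomial $P_\lambda(\vx)$ equals $\Pf S_\lambda(\vx)$ for even $l(\lambda)$,
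and $\Pf S_{\lambda^0}(\vx)$ for odd $l(\lambda)$.
\end{corollary}

\begin{remark}
The last step works for any factorization of $N$.
In particular, if the right side of (\ref{eq:R}) is written in a second admissible
sequence $\GG$, then (\ref{eq:main}) holds with the new coefficients $R_{r/k}$
and with $P^\GG_\mu(\vy)$ in place of $P_\mu(\vy)$.
\end{remark}

\section{Hall--Littlewood-type expression}

In this section we obtain the symmetrization formula by expanding (\ref{eq:def})
one column at a time.
This replaces the Laplace expansion of \cite[Appendix]{Nimmo} and \cite{Okada20},
and avoids its sign computations.
For a strict partition $\lambda$ of length $l \le n$, let
$$
\PP_\lambda(\vx;t) = \frac{1}{[n-l]_t!} \sum_{w \in S_n}
w \Bigg( \prod_{i=1}^l f_{\lambda_i}(x_i)
\prod_{1 \le i<j \le n} \frac{x_i - t x_j}{x_i - x_j} \Bigg),
\qquad [m]_t! = \prod_{j=1}^m \frac{1-t^j}{1-t}.
$$

\begin{theorem}
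\label{thm:HL}
(\cite[Theorem~2.3]{Okada20})
We have $P_\lambda(\vx) = \PP_\lambda(\vx;-1)$.
\end{theorem}

For functions $g_1, \dots, g_r$ of one variable, where $r \equiv n \bmod 2$, write
$$
\langle g_1, \dots, g_r \rangle_{\vx}
= \frac{1}{\Delta(\vx)} \Pf \big( A(\vx) \mid ( g_j(x_i) )_{i,j} \big).
$$
This expression is multilinear and alternating in the $g_j$.

\begin{lemma}
\label{lem:rec}
If $r \ge 1$, then
$$
\langle g_1, \dots, g_r \rangle_{\vx}
= \sum_{i=1}^n g_1(x_i) \prod_{j \neq i} \frac{x_i+x_j}{x_i-x_j}
\cdot \langle g_2, \dots, g_r \rangle_{\vx \setminus x_i}.
$$
\end{lemma}

\begin{proof}
In the expansion along the column of $g_1$, the entry $g_1(x_i)$ has the sign $(-1)^{n-i}$.
Divide its term by
$\Delta(\vx) = (-1)^{n-i} \Delta(\vx \setminus x_i) \prod_{j \neq i} a(x_j,x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
Apply Lemma~\ref{lem:rec} to (\ref{eq:def}) $l$ times.
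What remains is $P_\emptyset = 1$ in $n-l$ variables.
So $P_\lambda(\vx)$ is the value at $t=-1$ of
\begin{equation}
\label{eq:coset}
\sum_{w \in S_n/S_{n-l}} w \Bigg( \prod_{i=1}^l f_{\lambda_i}(x_i)
\prod_{i \le l, \ i<j \le n} \frac{x_i - t x_j}{x_i - x_j} \Bigg),
\end{equation}
where $S_{n-l}$ permutes $x_{l+1}, \dots, x_n$.
Now use the classical identity
$$
\sum_{w \in S_m} w \Bigg( \prod_{1 \le i<j \le m} \frac{x_i - t x_j}{x_i - x_j} \Bigg) = [m]_t!
$$
(see \cite[III, (1.4)]{Macdonald}).
Summing first over $S_{n-l}$ in the definition of $\PP_\lambda(\vx;t)$
then gives exactly (\ref{eq:coset}).
\end{proof}

\section{Dual $\boldsymbol{P}$-functions and Cauchy-type identity}

In this section the argument is that of \cite{Okada19, Okada20};
only the proof of the summation formula behind it is shorter.
Writing each power of $u$ in the basis $\FF$ defines series
$\widehat{f}_k(v) \in v^k K[[v]]$ with
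$$
\sum_{k \ge 0} f_k(u) \widehat{f}_k(v) = \frac{1+uv}{1-uv}.
$$
Let $\widehat{V}_\alpha$ and $\widehat{P}_\lambda$ be defined like $V_\alpha$ and $P_\lambda$,
with $\widehat{f}_k$ in place of $f_k$ for all $k \ge 0$.

\begin{theorem}
\label{thm:Cauchy}
(\cite[Theorem~3.5]{Okada20})
For $\vx = (x_1, \dots, x_n)$ and $\vy = (y_1, \dots, y_n)$,
$$
\sum_{\lambda \text{ strict}} P_\lambda(\vx) \widehat{P}_\lambda(\vy)
= \prod_{i,j=1}^n \frac{1 + x_i y_j}{1 - x_i y_j}.
$$
\end{theorem}

\begin{proof}
We have $a(u,-1/v) = (1+uv)/(1-uv)$ and $a(-1/u,-1/v) = -a(u,v)$.
Evaluate Schur's Pfaffian at $(\vx, -1/y_1, \dots, -1/y_n)$ in two ways,
by (\ref{eq:Schur}) and by Proposition~\ref{prop:CB}:
$$
(-1)^{\binom{n}{2}} \Delta(\vx) \Delta(\vy) \prod_{i,j} \frac{1 + x_i y_j}{1 - x_i y_j}
= \sum_\beta \Pf \big( A(\vx) \mid V_\beta(\vx) \big)
\Pf \big( {-A(\vy)} \mid \widehat{V}_{\overline{\beta}}(\vy) \big),
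$$
where $\overline{\beta}$ is $\beta$ reversed.
(To make the sums finite, replace $\vy$ by $t\vy$ and work in $K(\vx,\vy)[[t]]$
modulo an arbitrary power of $t$.)
Only sequences $\beta$ of length $s \le n$ contribute.
Every term of the last Pfaffian contains $(n-s)/2$ entries of $-A(\vy)$,
and reversing $\overline{\beta}$ costs $(-1)^{\binom{s}{2}}$.
Since $(n-s)/2 + \binom{s}{2} \equiv \binom{n}{2} \bmod 2$,
that Pfaffian is $(-1)^{\binom{n}{2}} \Delta(\vy) \widehat{P}_\lambda(\vy)$
for $\beta = \lambda\{n\}$.
\end{proof}

\section{Pieri-type rule}

In this section we deduce the Pieri-type rule from Lemma~\ref{lem:rec}.
Let $h(u) = (1+uz)/(1-uz)$.
Then $\Pi_z(\vx) = \prod_i h(x_i)$ is the generating function of Schur's one-row $Q$-functions.
Define $b^s_r \in K[[z]]$ by $h f_r = \sum_s b^s_r f_s$,
and put $B^\alpha_\beta = \big( b^{\alpha_i}_{\beta_j} \big)_{i,j}$.

\begin{theorem}
\label{thm:Pieri}
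(\cite[Theorem~5.3]{Okada20})
Let $\mu$ be a strict partition of length $m \le n$.
In the variables $\vx = (x_1, \dots, x_n)$ we have
$$
\Pi_z P_\mu =
\begin{cases}
\displaystyle \sum_{l(\lambda) = m,\, m+1} \det B^{\lambda\{n\}}_{\mu^0} \, P_\lambda
& \text{for $n+m$ odd,} \\[18pt]
\displaystyle \sum_{l(\lambda) = m-1,\, m} \det B^{\lambda\{n\}}_{\mu} \, P_\lambda
+ \sum_{l(\lambda) = m+1} \det B^{\lambda}_{\mu^0} \, P_\lambda
& \text{for $n+m$ even,}
\end{cases}
$$
where the sums are over strict partitions.
\end{theorem}

This determines the Pieri coefficients.
Indeed, $P_\lambda = 0$ for $l(\lambda) > n$, and the other $P_\lambda$ are linearly independent,
because by (\ref{eq:coset}) their top-degree parts are nonzero multiples of Schur's $P$-polynomials.

\begin{proof}
We claim that
\begin{equation}
\label{eq:Pieri}
\Pi_z P_\mu =
\begin{cases}
\langle h f_{\mu_1}, \dots, h f_{\mu_m}, h \rangle_{\vx}
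& \text{for $n+m$ odd,} \\
\langle h f_{\mu_1}, \dots, h f_{\mu_m} \rangle_{\vx}
+ \langle h f_{\mu_1}, \dots, h f_{\mu_m}, h, 1 \rangle_{\vx}
& \text{for $n+m$ even.}
\end{cases}
\end{equation}
For $m = 0$ this is the equality $P_\emptyset(\vx,-1/z) = 1$ written out by (\ref{eq:def}),
since $a(u,-1/z) = h(u)$ and $\Delta(\vx,-1/z) = \Delta(\vx) \Pi_z(\vx)$.
When $n$ is even, the two summands collect the matchings that do and do not pair
the last two indices.
For $m > 0$, apply Lemma~\ref{lem:rec} to both sides and use
$\Pi_z(\vx) = h(x_i) \Pi_z(\vx \setminus x_i)$.
This reduces (\ref{eq:Pieri}) to the same claim for $(\mu_2, \dots, \mu_m)$ in $n-1$ variables,
so it holds by induction.

Now substitute $h f_r = \sum_s b^s_r f_s$, also for $h = h f_0$.
As the brackets are multilinear and alternating, this produces the stated determinants.
In the last bracket, the final argument $1$ kills every term that contains another $f_0$.
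\end{proof}

\appendix
\section{Pfaffian formulas}

This appendix supplies the three facts about Pfaffians used above.

\subsection{Schur's Pfaffian evaluation}

For even $n$, Schur \cite[\S 36]{Schur} showed that
\begin{equation}
\label{eq:Schur}
\Pf A(x_1, \dots, x_n) = \Delta(x_1, \dots, x_n).
\end{equation}
A short proof is given in \cite[Section~4]{Knuth}.

\subsection{Sylvester and Cauchy--Binet formulas}

The first formula goes back to an identity of Tanner.

\begin{prop}
\label{prop:Sylvester}
(\cite[(2.5)]{Knuth})
Let $X$ and $(b_1, \dots, b_m)$ be words of even length, with $[X] \neq 0$. Then
$$
\frac{[X, b_1, \dots, b_m]}{[X]}
= \Pf \left( \frac{[X,b_i,b_j]}{[X]} \right)_{1 \le i,j \le m}.
$$
\end{prop}

\begin{proof}
Extend $[\ ,\ ]$ bilinearly to formal linear combinations of letters.
No bracket in the statement changes when a combination of the letters of $X$ is added to some $b_i$.
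The Gram matrix of $X$ is invertible, so we may assume that every $b_i$ is orthogonal to $X$.
The matrices are then block diagonal, and both sides equal $[b_1, \dots, b_m]$.
\end{proof}

The second formula is due to Okada.
We prove it with the standard description of Pfaffians in an exterior algebra
(see, for example, \cite{CSS}).
If $Z = (z_{ij})$ is skew-symmetric and $e_1, \dots, e_m$ have degree one, then
\begin{equation}
\label{eq:exp}
\exp \Big( \sum_{i<j} z_{ij} e_i e_j \Big)
= \prod_{i<j} (1 + z_{ij} e_i e_j)
= \sum_{k \ge 0} \ \sum_{i_1 < \dots < i_{2k}}
\Pf ( z_{i_a i_b} )_{a,b} \ e_{i_1} \cdots e_{i_{2k}}.
\end{equation}
This is the definition of the Pfaffian as a signed sum over matchings,
and it does not require the $e_i$ to be linearly independent.

\begin{prop}
\label{prop:CB}
(\cite[Theorem~3.2]{Okada19})
Over a commutative $\mathbb{Q}$-algebra, let $A$ and $S$ be skew-symmetric matrices
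of orders $p \equiv r \bmod 2$.
Let $F$ and $R$ have $p$ and $r$ rows respectively, and columns indexed by $0, \dots, D$. Then
$$
\Pf \begin{pmatrix} A & F \, \trans R \\ -R \, \trans F & S \end{pmatrix}
= \sum_\beta \Pf(A \mid F_\beta) \Pf(S \mid R_{\overline{\beta}}).
$$
The sum is over $D \ge \beta_1 > \dots > \beta_s \ge 0$ with $s \equiv p \bmod 2$.
The matrix $F_\beta$ consists of the columns $\beta_1, \dots, \beta_s$ of $F$,
and $R_{\overline{\beta}}$ of the columns $\beta_s, \dots, \beta_1$ of $R$, in these orders.
\end{prop}

\begin{proof}
In the exterior algebra on $\eta_1, \dots, \eta_p, \xi_1, \dots, \xi_r$, put
$\zeta_k = \sum_i R_{ik} \xi_i$ and $\sigma = \sum_{i<j} S_{ij} \xi_i \xi_j$.
By (\ref{eq:exp}), the left side is the coefficient of
$\eta_1 \cdots \eta_p \xi_1 \cdots \xi_r$ in
$$
\exp \Big( \sum_{i<j} A_{ij} \eta_i \eta_j + \sum_{j,k} F_{jk} \eta_j \zeta_k \Big) \, e^\sigma.
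$$
By (\ref{eq:exp}) for $\eta_1, \dots, \eta_p, \zeta_D, \dots, \zeta_0$,
the part of this element that contains every $\eta_j$ is
$$
\sum_\beta \Pf(A \mid F_\beta) \
\eta_1 \cdots \eta_p \, \zeta_{\beta_1} \cdots \zeta_{\beta_s} \, e^\sigma.
$$
It remains to see that $\xi_1 \cdots \xi_r$ has coefficient $\Pf(S \mid R_{\overline{\beta}})$
in $\zeta_{\beta_1} \cdots \zeta_{\beta_s} e^\sigma$.
Adjoin generators $\tau_1, \dots, \tau_s$.
By (\ref{eq:exp}), that Pfaffian is the coefficient of
$\xi_1 \cdots \xi_r \tau_s \cdots \tau_1$ in $e^\sigma \prod_j (1 + \zeta_{\beta_j} \tau_j)$.
Since even elements are central, the part containing every $\tau_j$ is
$$
e^\sigma \prod_{j=1}^s (\zeta_{\beta_j} \tau_j)
= \zeta_{\beta_1} \cdots \zeta_{\beta_s} \, e^\sigma \, \tau_s \cdots \tau_1,
$$
as required.
\end{proof}

\end{document}
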